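\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\title[Bi-martingale transport in domains]{Bi-martingale optimal transport in domains and the range of Kantorovich--Rubinstein duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

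\begin{document}

\begin{abstract}
The second Zolotarev distance on $\Rd$ is the value of a transport problem with two martingale constraints, whose solutions describe optimal systems of straight beams. We establish such a duality in every bounded open set, with arbitrary simple and clamped supports. The minimum is attained and no mass is transshipped in the interior: every beam starts from the load, the boundary or a support, and the tips of the two families of beams have a common distribution. The remainder lives on the boundary and the supports, and in general it cannot be dropped. The proof rests on a toppling argument, which also gives an exact formula for the least Hessian bound of an extension into a domain. We then show that the duality ends at order two. For $s\ge3$ and $d\ge2$ the Zolotarev distance of order $s$ admits no exact formula involving boundedly many points at a time, and its Beckmann problem may have no solution made of straight beams, even for smooth data.
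\end{abstract}

\maketitle

\section{Introduction}

\subsection{Selected questions on the Zolotarev distances}

We start by recalling Kantorovich--Rubinstein duality in the whole space, together with two directions in which it has been missing. This paper treats both.

\medskip
\textit{Duality of the first and second order}
\smallskip

For an integer $s\ge1$, the distance of Zolotarev \cite{Zol} between probability measures on $\Rd$ can be written as
\begin{equation}\label{eq:Zs}
Z_s(\mu,\nu)=\sup\Big\{\int v\,d(\mu-\nu)\,:\, v\in C^s(\Rd),\ |\partial_e^s v|\le1\ \text{for all unit vectors } e\Big\}.
\end{equation}
The Kantorovich--Rubinstein theorem identifies $Z_1$ with the Wasserstein distance $W_1$. Bo{\l}botowski and Bouchitt\'e \cite{BB} found the counterpart for $s=2$. If $\mu,\nu$ have finite second moments and the same barycentre, then
\begin{equation}\label{eq:BB}
Z_2(\mu,\nu)=\min\Big\{\frac12\int|z-x|^2\,d\gamma_1+\frac12\int|z-x|^2\,d\gamma_2\Big\},
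\end{equation}
where $\gamma_1(dx,dz)$ and $\gamma_2(dx,dz)$ are martingale plans from $\mu$ and from $\nu$ to a common measure $\rho$. In \cite{Bol} this was recast as a convex problem for one \emph{bi-martingale} plan, and applied to projections in convex order and to martingale transport. The optimizers are also studied in \cite{Cio}. The strength of \eqref{eq:BB} is that the minimum is attained without transshipment: mass departs only from $\mu$ and $\nu$.

\medskip
\textit{Optimal grillages}
\smallskip

Formula \eqref{eq:BB} was motivated by a problem of Rozvany and Prager \cite{Roz,PR}: find the lightest \emph{grillage}, a planar system of straight beams, that carries a given vertical load. Its relaxation to matrix-valued measures always has a solution, see \cite{BF}. The difficulty is to find a solution made of beams. This follows from \eqref{eq:BB} for a balanced load in the whole plane, with no supports.

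A real ceiling has an outline and rests on walls, whereas the beams given by \eqref{eq:BB} may leave even the convex hull of the load. At first order a domain is accounted for by its geodesic distance \cite{BoBu}. At second order, to our knowledge, no duality theorem was available, even for convex domains. The proof of \eqref{eq:BB} uses convex envelopes on all of $\Rd$, and the interpolation inequality behind it is known to fail in convex open sets \cite{Dro}.

\medskip
\textit{Distances of higher order}
\smallskip

For $s\ge3$, Hanin and Rachev \cite{HR} studied representations of ideal metrics by transshipment problems, whose infimum need not be attained. It is natural to ask whether \eqref{eq:BB} has an analogue of order $s$, possibly with more marginals or with further constraints on moments.

\subsection{Bi-martingale transport in a domain}

Fix a bounded open set $\Omega\subset\Rd$ and closed sets $\Sigma_1\subset\Sigma_0\subset\Ob$, possibly empty. The structure is supported on $\Sigma_0$ and clamped on $\Sigma_1$. No regularity of these sets is assumed. Put
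\begin{gather*}
V=\big\{v\in C^2(\Rd): v=0\text{ on }\Sigma_0,\ \nabla v=0\text{ on }\Sigma_1\big\},\\
U=\Omega\setminus\Sigma_0,\qquad S=\Ob\setminus U=\partial\Omega\cup\Sigma_0 .
\end{gather*}
The load is $\mu-\nu$, where $\mu,\nu$ are finite positive measures on $\Ob$. With $|\cdot|$ denoting the operator norm, the Zolotarev problem becomes
\[
Z_\Omega(\mu,\nu)=\sup\Big\{\int v\,d(\mu-\nu)\,:\, v\in V,\ |\nabla^2v|\le1\text{ on }\Ob\Big\}.
\]
Its dual is the Beckmann problem for measures $\sigma$ on $\Ob$ with values in symmetric matrices,
\begin{equation}\label{eq:B}
\min\Big\{\|\sigma\|\,:\,\pair{\sigma,\nabla^2v}=\int v\,d(\mu-\nu)\quad\forall\,v\in V\Big\},
\end{equation}
where $\|\sigma\|$ is the total variation for the trace norm.

A \emph{beam} is a triple $b=(x,w,z)$ such that
\[
w\in[x,z]\subset\Ob,\qquad\text{and}\quad w=z\ \text{ or }\ w\in S .
\]
We exclude the triples with $x=w\in S$. Thus a beam starts at $x$, aims at $z$, and may be cut off at a point $w$ of $S$. If $e$ is the direction of $[x,z]$, its bending moment and its cost are
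\[
\sigma^b(d\xi)=|z-\xi|\;e\otimes e\;\mathcal H^1|_{[x,w]}(d\xi),\qquad c(b)=\|\sigma^b\|=\tfrac12\big(|z-x|^2-|z-w|^2\big).
\]
Let $\Gamma_\Omega(\mu)$ be the set of positive Borel measures $\gamma$ on beams such that $\int c\,d\gamma<\infty$ and
\begin{equation}\label{eq:mart}
\int\varphi(x)\,d\gamma=\int\varphi\,d\mu,\qquad\int\varphi(x)(z-x)\,d\gamma=0\qquad\forall\,\varphi\in C_c(U).
\end{equation}
So $\gamma$ is a martingale plan issuing from $\mu$ over $U$, and it is free over $S$. We write $\sigma^\gamma=\int\sigma^b\,d\gamma$. The \emph{tip measure} $\rho_\gamma$ is the restriction to $U$ of the $w$-marginal of $\gamma$.

The bi-martingale problem in $\Omega$ is
\begin{equation}\label{eq:MOT}
\inf\Big\{\int c\,d\gamma_1+\int c\,d\gamma_2+\|\sigma_S\|\Big\}.\tag{$\mathrm{M^2OT}_\Omega$}
\end{equation}
Here $\gamma_1\in\Gamma_\Omega(\mu)$, $\gamma_2\in\Gamma_\Omega(\nu)$, the \emph{edge term} $\sigma_S$ is a symmetric-matrix-valued measure on $S$, and
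\begin{equation}\label{eq:sigma}
\sigma=\sigma^{\gamma_2}-\sigma^{\gamma_1}+\sigma_S
\end{equation}
must satisfy the constraint in \eqref{eq:B}. Inside $U$ this constraint says exactly that $\rho_{\gamma_1}=\rho_{\gamma_2}$. On $S$ it balances the forces and moments that the beams hand over to the boundary.

\subsection{Second-order Kantorovich--Rubinstein duality in a domain}

Our main result is the following.

\begin{theorem}\label{thm:main}
If $Z_\Omega(\mu,\nu)<\infty$, then \eqref{eq:MOT} has a solution and
\[
Z_\Omega(\mu,\nu)=\min\,(\mathrm{M^2OT}_\Omega).
\]
For every solution, the measure \eqref{eq:sigma} solves the Beckmann problem \eqref{eq:B}. The two plans have the same tip measure $\rho$, which is a positive Radon measure on $U$, and
\begin{equation}\label{eq:dom}
\dive^2\sigma^{\gamma_1}=\rho-\mu,\qquad\dive^2\sigma^{\gamma_2}=\rho-\nu\qquad\text{in }U.
\end{equation}
\end{theorem}

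The matrix measures in \eqref{eq:dom} are positive semi-definite, so $\rho$ is a local version of the common convex dominant in \eqref{eq:BB}. In mechanical terms, away from $S$ an optimal structure consists of straight sagging and hogging beams. Each of them starts from the load or from $S$, and the two families exchange forces in $U$ only at their tips.

\begin{corollary}\label{cor:cases}
Assume that $Z_\Omega(\mu,\nu)<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Omega$ is convex and $\Sigma_0\subset\partial\Omega$, there is a solution with $w=z$ for all beams. The plans then have the cost in \eqref{eq:BB}, and they satisfy its marginal and martingale constraints over $\Omega$.
\item The edge term of a solution vanishes on $\Sigma_1$. In particular, if $S=\Sigma_1$, then \eqref{eq:B} has a solution made of straight beams only.
\item Let $d=2$, and let $\Gamma\subset\partial\Omega\setminus\Sigma_0$ be a Lipschitz arc with unit tangent $\tau$. Every solution of \eqref{eq:B} satisfies $\sigma|_\Gamma=\frac12(\tau\otimes q+q\otimes\tau)\,\mathcal H^1|_\Gamma$ for some $q\in L^1(\Gamma;\R^2)$.
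\end{enumerate}
\end{corollary}

Part (iii) says that a free edge carries a single curved beam in bending and torsion. Such elements appear in the engineering literature as limits of ``beam weaves'', see \cite{BHG}.

The method also gives an extension theorem. Write $P_xv(z)=v(x)+\pair{\nabla v(x),z-x}$.

\begin{corollary}\label{cor:ext}
Let $S$ be a closed set with $\partial\Omega\subset S\subset\Ob$, and let $g\in C^2(\Rd)$. Then
\begin{multline*}
\inf\Big\{\max_{\Ob}|\nabla^2v|\,:\,v\in C^2(\Rd),\ v=g\text{ near }S\Big\}\\
=\max\bigg\{\max_S|\nabla^2g|,\ \sup\frac{2\big(P_xg(z)-P_yg(z)\big)}{|z-x|^2+|z-y|^2}\bigg\}.
\end{multline*}
The supremum runs over $x,y\in S$ and $z$, not all three equal, with $[x,z]\cup[y,z]\subset\Ob$.
\end{corollary}

\begin{remark}
We compare these statements with the nearest earlier work.
\begin{enumerate}[label=(\alph*)]
\item The elementary beams and the common dominant come from \cite{BB,Bol}. Theorem \ref{thm:main} adds the domain and the supports, and its proof does not use \eqref{eq:BB}.
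\item Corollary \ref{cor:ext} is a counterpart in domains of the sharp $C^{1,1}$ extension theorem of Wells and Le Gruyer \cite{Wel,LG}, in which $z$ ranges over all of $\Rd$.
\item Our key step is Lemma \ref{lem:topple}. It is modelled on the divisible sandpile \cite{LP}, but here each of two families of particles is toppled by the steps of the other. The stopped random walk in Lemma \ref{lem:beams} is a classical device from Skorokhod embedding for Markov chains, cf. \cite{Ros}.
\end{enumerate}
\end{remark}

\subsection{The duality ends at order two}

Let $\mathcal F_s$ be the space of compactly supported distributions of order at most $s-1$ that vanish on polynomials of degree less than $s$. Replacing the integral in \eqref{eq:Zs} by $\pair{f,v}$ defines a norm $Z_s(f)$ on $\mathcal F_s$. For finitely supported $\mu,\nu$ with $\mu-\nu\in\mathcal F_s$, set
\[
Z_s^{(k)}(\mu,\nu)=\inf\Big\{\sum_iZ_s(f_i)\,:\,\mu-\nu=\sum_if_i\Big\},
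\]
where the sum is finite and each $f_i\in\mathcal F_s$ is supported on at most $k$ points of $\spt\mu\cup\spt\nu$. This is a very permissive notion of a $k$-point transport problem. Any $k$ data points may exchange masses and moments of either sign, and each exchange is charged the least possible price. Always $Z_s^{(k)}\ge Z_s$.

The Beckmann problem of order $s$ asks for a signed measure $\lambda$ on $\Rd\times\Sph$, where $\Sph$ is the unit sphere:
\begin{equation}\label{eq:Bs}
Z_s(f)=\min\Big\{\|\lambda\|\,:\,\int\partial_e^sv(x)\,\lambda(dx,de)=\pair{f,v}\quad\forall\,v\in C_c^\infty(\Rd)\Big\}.
\end{equation}
A \emph{straight beam} for this problem is a measure $m\mathcal H^1|_\ell\otimes\delta_e$, where $\ell$ is a line with direction $e$ and $m\in L^1(\ell)$. Finite differences of order $s$ have this form.

\begin{theorem}\label{thm:high}
\begin{enumerate}[label=\textup{(\roman*)}]
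\item If $s\le2$ or $d=1$, then $Z_s^{(2)}=Z_s$. If $s\ge3$ and $d\ge2$, then for every $k$ there are finitely supported probability measures with $Z_s^{(k)}(\mu,\nu)>Z_s(\mu,\nu)$.
\item For every $s\ge3$ there are probability measures on $\R^2$, with smooth compactly supported densities and $\mu-\nu\in\mathcal F_s$, such that no solution of \eqref{eq:Bs} for $f=\mu-\nu$ is a superposition of straight beams.
\end{enumerate}
\end{theorem}

By finite-dimensional duality, (i) means that for $s\ge3$ the least $C^{s-1,1}$ seminorm of an extension of prescribed jets cannot be found by inspecting boundedly many points at a time, already in the plane. Fefferman \cite{Fef} proved that, for $C^m$ norms, such inspection does work up to a factor $1+\eps$, with a number of points depending on $\eps$. For prescribed values rather than jets, a counterexample is due to Fefferman and Klartag \cite{FK}.

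\subsection{Other results and organization of the paper}

Section \ref{sec:not} collects notation. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, its corollaries in Section \ref{sec:cor}, and Theorem \ref{thm:high} in Section \ref{sec:high}. The examples in Section \ref{sec:ex} show that Theorem \ref{thm:main} is sharp in two ways. The edge term is unavoidable even in a rectangle. Also, the load must be a measure: the conclusion fails for derivatives of functions that are H\"older continuous of every exponent below one. We do not determine on which simply supported boundaries the edge term can be avoided.

\section{Notation and basic facts}\label{sec:not}

\begin{itemize}
\item $\|m\|$ is the total variation of a measure $m$, and $m|_A$ is its restriction to $A$. For a positive semi-definite matrix measure, $\|\sigma\|$ is the mass of $\tr\sigma$.
\item $B_r$ is the closed ball of radius $r$ centred at the origin.
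\item For $h>0$ and $e\in\Sph$ we put $\Delta_{he}v(x)=v(x+he)+v(x-he)-2v(x)$.
\item For a finite measure $\lambda$ on $\Rd\times\Sph$, the signed measure $L_h\lambda$ on $\Rd$ is defined by
\[
\int v\,d(L_h\lambda)=h^{-2}\int\Delta_{he}v(x)\,\lambda(dx,de).
\]
\end{itemize}

The definitions of $\sigma^b$ and $c(b)$ make sense for every triple $b=(x,w,z)$ with $w\in[x,z]$. With $\xi_t=x+t(w-x)$, for a continuous matrix field $\Phi$ we have
\[
\pair{\sigma^b,\Phi}=\int_0^1\pair{\Phi(\xi_t)(w-x),z-\xi_t}\,dt .
\]
This is continuous in $b$. Moreover,
\begin{equation}\label{eq:taylor}
\pair{\sigma^b,\nabla^2v}=P_wv(z)-P_xv(z),\qquad c(b)\ge\tfrac12|w-x|^2 .
\end{equation}

Let $\gamma\in\Gamma_\Omega(\mu)$. A beam with $w$ in a compact set $C\subset U$ either starts in $U$ or has $|w-x|\ge\dist(C,S)$. Hence $\rho_\gamma$ is a Radon measure on $U$. By \eqref{eq:mart} and \eqref{eq:taylor},
\begin{equation}\label{eq:tips}
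\pair{\sigma^\gamma,\nabla^2v}=\int v\,d\rho_\gamma-\int v\,d\mu\qquad\forall\,v\in C^2_c(U).
\end{equation}

Suppose that $Z_\Omega(\mu,\nu)<\infty$. The Hahn--Banach theorem in $C(\Ob\times\Sph)$ gives a signed measure $\lambda$ with
\begin{equation}\label{eq:HB}
\|\lambda\|\le Z_\Omega(\mu,\nu),\qquad\int\partial_e^2v(x)\,\lambda(dx,de)=\int v\,d(\mu-\nu)\quad\forall\,v\in V .
\end{equation}
The same argument in $C_0(\Rd\times\Sph)$ yields a competitor in \eqref{eq:Bs} with $\|\lambda\|\le Z_s(f)$. Using cut-offs $v(x)\eta(x/R)$, the constraint in \eqref{eq:Bs} extends to all $v\in C^s$ with bounded derivatives of order $s$. This proves the equality in \eqref{eq:Bs}.

\section{Duality in a domain}\label{sec:proof}

Theorem \ref{thm:main} is a consequence of the following statement, which involves no optimality.

\begin{proposition}\label{prop:structure}
Let $\lambda$ be a finite signed measure on $\Ob\times\Sph$ such that $\int\partial_e^2v\,d\lambda=\int v\,d(\mu-\nu)$ for all $v\in C_c^\infty(U)$. Then there are $\gamma_1\in\Gamma_\Omega(\mu)$, $\gamma_2\in\Gamma_\Omega(\nu)$ and $\sigma_S$ on $S$ such that
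\begin{gather*}
\int c\,d\gamma_1+\int c\,d\gamma_2+\|\sigma_S\|\le\|\lambda\|,\\
\pair{\sigma^{\gamma_2}-\sigma^{\gamma_1}+\sigma_S,\nabla^2v}=\int\partial_e^2v\,d\lambda\qquad\forall\,v\in C^2(\Rd).
\end{gather*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any competitor in \eqref{eq:MOT}, the measure \eqref{eq:sigma} satisfies
\[
Z_\Omega(\mu,\nu)\le\|\sigma\|\le\int c\,d\gamma_1+\int c\,d\gamma_2+\|\sigma_S\| .
\]
The first inequality holds for every competitor in \eqref{eq:B}. Proposition \ref{prop:structure}, applied to \eqref{eq:HB}, gives a competitor for which both are equalities. The assertions about $\rho$ follow from \eqref{eq:tips}, because $C_c^2(U)\subset V$.
\end{proof}

We prove the proposition first for second differences, and then pass to the limit. In the next two subsections $h>0$ is fixed, $K$ is compact, and $G$ is an open set with $G+B_h\subset K$.

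\subsection{A common dominant by toppling}

\begin{lemma}\label{lem:topple}
Let $\lambda_1,\lambda_2$ be finite positive measures on $K\times\Sph$. Let $\mu',\nu'$ be finite positive measures on $G$ such that $L_h(\lambda_2-\lambda_1)=\mu'-\nu'$ on $G$. Then there are positive measures $\lambda_1',\lambda_2'$ on $K\times\Sph$ such that
\begin{equation}\label{eq:same}
\|\lambda_i'\|=\|\lambda_i\|\quad(i=1,2),\qquad L_h(\lambda_2'-\lambda_1')=L_h(\lambda_2-\lambda_1)\quad\text{on }\Rd,
\end{equation}
and
\[
\mu'+L_h\lambda_1'=\nu'+L_h\lambda_2'\ \ge\ 0\qquad\text{on }G.
\]
\end{lemma}

\begin{proof}
The pairs satisfying \eqref{eq:same} form a non-empty weakly compact set. Choose one that maximizes $\int|x|^2\,d(\lambda_1'+\lambda_2')$, and disintegrate it as $\lambda_i'=m_i(dp)\,k_i(p,de)$.

We claim that $m=(m_1\wedge m_2)|_G$ vanishes. Put $\Lambda=m(dp)\,k_1(p,de)\,k_2(p,de')$, and add to $\lambda_1'$ and $\lambda_2'$, respectively, the signed measures
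\[
\int\Big(\frac{\delta_{p+he'}+\delta_{p-he'}}2-\delta_p\Big)\otimes\delta_e\;d\Lambda,\qquad
\int\Big(\frac{\delta_{p+he}+\delta_{p-he}}2-\delta_p\Big)\otimes\delta_{e'}\;d\Lambda .
\]
The new measures are positive, since $m\le m_i$. They live on $K\times\Sph$ and have the same masses as before. Second differences commute, so the two integrals $\int v\,d(L_h\lambda_i')$ change by the same amount,
\[
\frac1{2h^2}\int\Delta_{he}\Delta_{he'}v(p)\,d\Lambda .
\]
Thus \eqref{eq:same} still holds, while the maximized quantity has increased by $2h^2\|m\|$. This proves the claim.

On $G$, the measure $\mu'+L_h\lambda_1'=\nu'+L_h\lambda_2'$ is bounded below both by $-2h^{-2}m_1$ and by $-2h^{-2}m_2$. As $m_1$ and $m_2$ are mutually singular on $G$, it is non-negative.
\end{proof}

\subsection{From small steps to straight beams}

The positivity just obtained lets us read each $\lambda_i'$ as the occupation measure of a stopped random walk. We then stretch a straight segment behind the walk, and cut it whenever it meets the complement of $G$.

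\begin{lemma}\label{lem:beams}
Let $\lambda$ be a finite positive measure on $K\times\Sph$, and let $\mu'$ be a finite positive measure on $G$ with $\mu'+L_h\lambda\ge0$ on $G$. Then there is a finite positive measure $\gamma$ on triples $(x,w,z)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\gamma$-a.e., $w\in[x,z]\subset K+B_h$, and $w=z$ or $w\notin G$;
\item $\int\varphi(x)\,d\gamma=\int\varphi\,d\mu'$ and $\int\varphi(x)(z-x)\,d\gamma=0$ for all $\varphi\in C_c(G)$;
\item $\pair{\sigma^\gamma,\nabla^2v}=\int v\,d(L_h\lambda)$ for all $v\in C^2(\Rd)$, and $\int c\,d\gamma=\|\lambda\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The walk.} Write $\lambda=\frac{h^2}2\,n(dp)\,k(p,de)$ with a probability kernel $k$, and set
\[
Q(p,\cdot)=\int\frac{\delta_{p+he}+\delta_{p-he}}2\;k(p,de).
\]
Then $L_h\lambda=nQ-n$. Put $\hat\mu=\mu'+n|_{G^c}$. The hypothesis gives $n\le\hat\mu+nQ$ on $G$, and this is trivial on $G^c$. Hence
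\[
n=a\,(\hat\mu+nQ)
\]
for a Borel function $a:\Rd\to[0,1]$ that vanishes outside $K$.

Start a chain $X_0,X_1,\dots$ from $\hat\mu$. At a point $p$ it stops with probability $1-a(p)$, and otherwise it moves according to $Q$. Let $T$ be the time at which it stops. We write $\mathbf E$ for the integral with respect to its law, a measure of mass $\|\hat\mu\|$.

The occupation measure $n'=\mathbf E\sum_{j<T}\delta_{X_j}$ is the increasing limit of the iterates of $m\mapsto a(\hat\mu+mQ)$, started at $0$. Therefore $n'\le n$, and $n''=n-n'$ satisfies $n''=a\,(n''Q)\le n''Q$. The two sides have the same mass, so $n''=n''Q$. Integrating $|p|^2$ gives $h^2\|n''\|=0$. Consequently $n'=n$, and
\begin{equation}\label{eq:walk}
\mathbf E\,T=\|n\|<\infty,\qquad\mathbf E\big[v(X_T)-v(X_0)\big]=\int v\,d(L_h\lambda).
\end{equation}

\emph{The segments.} Define anchors by $Y_0=X_0$ and the following rule for $j<T$. If $[Y_j,X_{j+1}]\subset G$, then $Y_{j+1}=Y_j$. Otherwise $Y_{j+1}$ is the point of $[Y_j,X_{j+1}]\setminus G$ nearest to $X_{j+1}$. Along each path, record the triples
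\[
(Y_j,Y_{j+1},X_{j+1})\quad\text{for those $j<T$ with }Y_{j+1}\ne Y_j,\qquad\text{and}\qquad(Y_T,X_T,X_T).
\]
Let $\gamma$ be the $\mathbf E$-integral of the sum of the Dirac masses at the recorded triples. It is finite by \eqref{eq:walk}.

By construction $[Y_j,X_j]\subset G\cup\{Y_j\}$. For $j<T$ this segment is therefore contained in $\overline G$ or reduced to the point $X_j\in K$. Hence $[Y_j,X_{j+1}]\subset K+B_h$, and (i) follows.

Once the anchor has moved, it stays in $G^c$. So a path records a triple with $x\in G$ only if $X_0\in G$, and then it records exactly one. This triple has $x=X_0$ and $z=X_\tau$, where $\tau$ is the smaller of $T$ and the first $j$ with $Y_j\ne Y_0$. The chain is a bounded martingale and $\hat\mu|_G=\mu'$, so optional stopping gives (ii).

By \eqref{eq:taylor}, the sum of $\pair{\sigma^b,\nabla^2v}$ over the triples recorded along a path is
\begin{multline*}
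\sum_{j<T}\big(P_{Y_{j+1}}v(X_{j+1})-P_{Y_j}v(X_{j+1})\big)+v(X_T)-P_{Y_T}v(X_T)\\
=v(X_T)-v(X_0)-\sum_{j<T}\pair{\nabla v(Y_j),X_{j+1}-X_j}.
\end{multline*}
The last sum has integral zero, because the steps are centred and $\mathbf E\,T<\infty$. With \eqref{eq:walk} this gives the first identity in (iii). The second is the case $v=\frac12|\cdot|^2$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
\emph{Discretization.} Let $\lambda=\lambda_2-\lambda_1$ be the Jordan decomposition. For $\eps\in(0,1)$, let $\eta_\eps$ be an even mollifier supported in $B_\eps$, and let $\lambda_i^\eps$ be the convolution of $\lambda_i$ with $\eta_\eps$ in the variable $x$. Put
\[
K_\eps=\Ob+B_\eps,\qquad G_\eps=\{p:\dist(p,\Rd\setminus U)>\eps\}.
\]
The measure $L_h(\lambda_2^\eps-\lambda_1^\eps)$ has density $p\mapsto h^{-2}\int\Delta_{he}[\eta_\eps(p-\cdot)](x)\,d\lambda$. For $p\in G_\eps$ we have $\eta_\eps(p-\cdot)\in C_c^\infty(U)$. So, as $h\to0$, this density converges uniformly on $G_\eps$ to $\eta_\eps*(\mu-\nu)$.

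Choose $h=h(\eps)\le\eps$ so that the error $r$ has total variation at most $\eps$ on $G_\eps$. On $G_\eps$ define
\[
\mu_\eps=\eta_\eps*\mu+r_+,\qquad\nu_\eps=\eta_\eps*\nu+r_- .
\]
These measures have bounded masses, and they converge to $\mu$ and $\nu$ when tested against $C_c(U)$.

Apply Lemma \ref{lem:topple} to $\lambda_1^\eps,\lambda_2^\eps,\mu_\eps,\nu_\eps$, and then Lemma \ref{lem:beams} to each of the two resulting measures. We obtain plans $\gamma_1^\eps$ from $\mu_\eps$ and $\gamma_2^\eps$ from $\nu_\eps$, with $\int c\,d\gamma_i^\eps=\|\lambda_i\|$. For every $v\in C^2(\Rd)$, as $\eps\to0$,
\begin{equation}\label{eq:action}
\pair{\sigma^{\gamma_2^\eps}-\sigma^{\gamma_1^\eps},\nabla^2v}=h^{-2}\int\Delta_{he}(\eta_\eps*v)\,d\lambda\ \longrightarrow\ \int\partial_e^2v\,d\lambda .
\end{equation}

\emph{The plans.} Let $\mathcal T$ be the compact set of triples with $w\in[x,z]\subset\Ob+B_2$, and let $D=\{b\in\mathcal T:x=w\notin U\}$. The set $D$ is closed. Every point of $\mathcal T\setminus D$ has a neighbourhood on which the masses of $\gamma_i^\eps$ stay bounded as $\eps\to0$. This follows from \eqref{eq:taylor} if $x\ne w$, and from Lemma \ref{lem:beams}(ii) if $x\in U$. Along a subsequence, $\gamma_i^\eps$ thus converges vaguely on $\mathcal T\setminus D$ to a Radon measure $\gamma_i$.

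By Lemma \ref{lem:beams}(i), each triple in $\spt\gamma_i$ satisfies $[x,z]\subset\Ob$, and $w=z$ whenever $w\in U$. Hence it is a beam. For $\varphi\in C_c(U)$, the functions $\varphi(x)$ and $\varphi(x)(z-x)$ have compact support in $\mathcal T\setminus D$. So the conditions \eqref{eq:mart} pass to the limit.

\emph{The edge term.} Along a further subsequence, $\sigma^{\gamma_i^\eps}$ converges weakly to a positive semi-definite measure $\bar\sigma_i$ on $\Ob$, with $\|\bar\sigma_i\|=\|\lambda_i\|$. For $\psi\in C_c(\mathcal T\setminus D)$ with $0\le\psi\le1$ we have
\[
\sigma^{\gamma_i^\eps}\ \ge\ \int\psi(b)\,\sigma^b\,d\gamma_i^\eps\ \rightharpoonup\ \int\psi(b)\,\sigma^b\,d\gamma_i .
\]
Letting $\psi\uparrow1$ shows that $\tau_i=\bar\sigma_i-\sigma^{\gamma_i}$ is positive semi-definite, and that
\[
\int c\,d\gamma_i+\|\tau_i\|=\|\lambda_i\| .
\]
In particular $\gamma_1\in\Gamma_\Omega(\mu)$ and $\gamma_2\in\Gamma_\Omega(\nu)$.

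If $\Phi$ is a continuous matrix field with compact support in $U$, then $b\mapsto\pair{\sigma^b,\Phi}$ is continuous and vanishes near $D$. Hence $\pair{\tau_i,\Phi}=0$, and $\tau_i$ is carried by $S$. Set $\sigma_S=\tau_2-\tau_1$. The bound on the cost now follows from the last display, and the required identity follows from \eqref{eq:action}.
\end{proof}

\section{The edge term and minimal extensions}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
(i) If a beam has $w\ne z$, then $w\in\partial\Omega$ lies strictly between $x$ and $z$. By convexity the whole segment lies in $\partial\Omega$. Such beams can be moved into $\sigma_S$ without increasing the cost.

(ii) Let $\sigma$ solve \eqref{eq:B}. Choose smooth functions $\chi_r$, equal to $1$ near $\Sigma_1$ and to $0$ at distance greater than $r$ from it, with $|\nabla^j\chi_r|\le Cr^{-j}$ for $j\le2$. If $v\in V$, then $\chi_rv\in V$, and on $\spt\chi_r$ we have $|v|\le Cr^2$ and $|\nabla v|\le Cr$. Thus the Hessians of $\chi_rv$ are bounded, and they converge pointwise to $\mathbf 1_{\Sigma_1}\nabla^2v$ as $r\to0$. It follows that $\pair{\sigma|_{\Sigma_1},\nabla^2v}=0$.

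So $\sigma-\sigma|_{\Sigma_1}$ is also admissible, and minimality forces $\sigma|_{\Sigma_1}=0$. For a solution of \eqref{eq:MOT}, the norm of the sum \eqref{eq:sigma} equals the sum of the norms. Hence $|\sigma_S|\le|\sigma|$, and the claim follows.

(iii) In a disc that avoids $\Sigma_0$ we have $\dive^2\sigma=\mu-\nu$, with $\sigma$ extended by zero. Take an integrable function $\phi$ with $\Delta\phi=\mu-\nu$ there. The equation $\dive^2(\sigma-\phi\,\mathrm{Id})=0$ is Saint-Venant's condition for the cofactor matrix of $\sigma-\phi\,\mathrm{Id}$. This cofactor matrix is therefore the symmetric gradient $Eu$ of a field $u$ of locally bounded deformation \cite{Tem}. On a Lipschitz arc with normal $n$, the measure $Eu$ is the symmetric part of $(u^+-u^-)\otimes n\,\mathcal H^1$, see \cite{ACD}. Taking cofactors again gives the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
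Let $M$ denote the right-hand side. Taylor's formula along $[x,z]$ and $[y,z]$ shows that the infimum is at least $M$.

For the converse put $U=\Ob\setminus S$. By the Hahn--Banach theorem, the distance in $C(\Ob\times\Sph)$ from $\partial_e^2g$ to the subspace $\{\partial_e^2\varphi:\varphi\in C_c^\infty(U)\}$ equals $\int\partial_e^2g\,d\lambda$, for some $\lambda$ with $\|\lambda\|\le1$ that annihilates this subspace. Apply Proposition \ref{prop:structure} with $\mu=\nu=0$. All beams then start on $S$, and $\rho_{\gamma_1}=\rho_{\gamma_2}$. It suffices to show that each of the following three parts of \eqref{eq:sigma}, tested against $\nabla^2g$, gives at most $M$ times its cost.

For $\sigma_S$ this is clear.

If $w\in S$, then $\sigma^b$ is a non-negative combination of $\sigma^{(x,w,w)}$ and $\sigma^{(w,x,x)}$, since its density is affine along $[x,w]$. For these two beams the bound, with either sign, follows from the definition of $M$ by taking $z$ equal to one of the two points of $S$.

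Finally, glue the beams of $\gamma_1$ and $\gamma_2$ with $w\in U$ along their common tip measure. This gives a measure on triples $(x,y,z)$, where $(x,z,z)$ comes from $\gamma_1$ and $(y,z,z)$ from $\gamma_2$. By \eqref{eq:taylor}, such a triple contributes
\[
P_xg(z)-P_yg(z)\le\tfrac M2\big(|z-x|^2+|z-y|^2\big).\qedhere
\]
\end{proof}

\section{Zolotarev distances of order three and higher}\label{sec:high}

We first dispose of the positive part of Theorem \ref{thm:high}(i). For $s=1$ it is the Kantorovich--Rubinstein theorem. For $s=2$, glue the optimal plans in \eqref{eq:BB} along $\rho$. This writes $\mu-\nu$ as an integral of the functionals $v\mapsto P_xv(z)-P_yv(z)$, each of norm at most $\frac12(|z-x|^2+|z-y|^2)$. It remains to group them by the pair $(x,y)$. For $d=1$ we have $Z_s(\mu,\nu)=\int|m|$, where $m$ is the compactly supported $s$-th primitive of $\mu-\nu$, and we cut $m$ at the points of $\spt\mu\cup\spt\nu$.

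From now on $s\ge3$ and $d=2$. A planar counterexample to (i) remains one in $\Rd$, because orthogonal projection onto the plane does not increase $Z_s$.

\subsection{Calibrated data}

Put $\kappa=(-1)^{s+1}$ and $u_0(x)=(\kappa x_1^s+x_2^s)/s!$. We say that finite positive measures $(m_1,m_2)$ on $\R^2$ \emph{represent} $f\in\mathcal F_s$ if
\begin{equation}\label{eq:rep}
\pair{f,v}=\kappa\int\partial_1^sv\,dm_1+\int\partial_2^sv\,dm_2
\end{equation}
for all $v\in C^s$ with bounded derivatives of order $s$.

\begin{lemma}\label{lem:cal}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If some pair represents $f$, then $Z_s(f)=\pair{f,u_0}$.
\item If $Z_s(f)=\pair{f,u_0}$ and $\lambda$ solves \eqref{eq:Bs}, then $\lambda$ charges only horizontal and vertical directions. The $x$-marginals of the two corresponding parts of $|\lambda|$ represent $f$.
\item If $\spt f\subset I_1\times I_2$ for compact intervals $I_1,I_2$, then every representing pair is supported in $I_1\times I_2$. In particular \eqref{eq:rep} holds for all $v\in C^s$.
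\end{enumerate}
\end{lemma}

\begin{proof}
Since $s\ge3$, we have $|\partial_e^su_0|\le1$, with equality only if $e$ is horizontal or vertical. In (i), $Z_s(f)\le\|m_1\|+\|m_2\|=\pair{f,u_0}\le Z_s(f)$. In (ii), $\int\partial_e^su_0\,d\lambda=\|\lambda\|$. So $\lambda$ is carried by these directions and has the sign of $\partial_e^su_0$, which gives \eqref{eq:rep}.

For (iii), test with $v=g(x_1)$, where $g^{(s)}\ge0$ has compact support outside $I_1$. Near $\spt f$ this is a polynomial of degree less than $s$, so $m_1$ is carried by $I_1\times\R$. Likewise $m_2$ is carried by $\R\times I_2$. Over $\R\times(\R\setminus I_2)$ we then have $\partial_1^sm_1=0$, while the support of $m_1$ is bounded in $x_1$. Hence $m_1$ vanishes there. The argument for $m_2$ is symmetric.
\end{proof}

\subsection{Smooth data without straight beams}

\begin{proof}[Proof of Theorem \ref{thm:high}(ii)]
Take a non-zero $g\in C_c^\infty(-1,1)$ with $g\ge0$, and let
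\[
A(x)=g(x_2)\,\frac{(x_1-x_2)_+^{s-1}}{(s-1)!},\qquad m_2=\partial_1^sA .
\]
Then $m_2=g(x_2)\,\delta_0(x_1-x_2)$ is a non-zero positive measure on the diagonal. Moreover $-\kappa\,\partial_2^sA=m_2+\beta$, where $\beta$ is a locally bounded function supported in $\{|x_2|\le1\}$.

Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$, and $\psi\in C_c^\infty(\R^2)$ with $\psi\ge|\chi(x_1)\beta|$. Then $m_1=-\kappa\,\chi(x_1)\,\partial_2^sA+\psi$ is a finite positive measure. The pair $(m_1,m_2)$ represents
\[
f=(-1)^s\Big(\partial_1^s\big[(1-\chi(x_1))\,\partial_2^sA\big]+\kappa\,\partial_1^s\psi\Big),
\]
which belongs to $C_c^\infty(\R^2)$. Up to a positive factor, $f$ is a difference of two smooth compactly supported probability densities.

Let $\lambda$ solve \eqref{eq:Bs}, and let $(m_1',m_2')$ be the pair given by Lemma \ref{lem:cal}(ii). Since $s\ge3$, there is a polynomial $\phi$ with
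\[
\partial_1^s\phi=0,\qquad\partial_2^s\phi=(x_1-x_2)^2 .
\]
Testing both pairs with $\phi$ shows that $m_2'$ is carried by the diagonal. Testing with $x_2^s/s!$ gives $\|m_2'\|=\|m_2\|>0$. So $|\lambda|$ charges the set of $(x,e)$ with $x$ on the diagonal and $e$ vertical. This set is null for every straight beam.
\end{proof}

\subsection{No formula with boundedly many points}

By a \emph{spline} we mean a compactly supported function $p$ on $\R$ such that $p^{(s)}$ is a linear combination of Dirac masses at integers. The points of $\spt p^{(s)}$ are its \emph{knots}. The cardinal B-spline $B\ge0$ is supported on $[0,s]$ and satisfies
\[
B^{(s)}=\sum_{i=0}^s(-1)^i\binom si\delta_i,\qquad\sum_{j\in\mathbb Z}B(t-j)=1 .
\]

\begin{lemma}\label{lem:spline}
For every $k$ there is a spline $p\ge0$ which is not a finite sum of non-negative splines with at most $k$ knots each.
\end{lemma}

\begin{proof}
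The function $E(t)=\sum_jB(t-2j)$ is $2$-periodic, and it is not constant because $E^{(s)}(\{0\})=2^{s-1}$. We have $E-\min E=\sum_ja_jB(\cdot-j)$ with $a_j\le1$. With $L=2sk+s+2$, define
\[
p=\sum_{|j|\le L}a_jB(\cdot-j)+\sum_{L<|j|\le L+s}B(\cdot-j).
\]
At any point at most $s$ consecutive translates of $B$ are non-zero. Either their indices all satisfy $|j|\le L+s$, and then $p\ge E-\min E$, or they all satisfy $|j|>L$. In both cases $p\ge0$. On $J=[s-L,L]$ we have $p=E-\min E$. So $p$ vanishes on $J\cap(t_0+2\mathbb Z)$ for some $t_0$, and $p(t_1)>0$ for some $t_1\in[0,2)$.

Suppose that $p$ is a sum as in the statement. Some summand $q$ has $q(t_1)>0$, and it vanishes wherever $p$ does. Let $(a,b)$ be the component of the interior of $\spt q$ that contains $t_1$. It consists of fewer than $k$ intervals, on each of which $q$ is a non-zero polynomial of degree less than $s$. Such a polynomial has fewer than $s$ zeros, so each of these intervals meets $J$ in length at most $2s$. By the choice of $L$ it follows that $(a,b)\subset J$. Hence $q$ has $n\ge(b-a)/2-1$ zeros in $(a,b)$.

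Between consecutive zeros in $[a,b]$, the derivative $q'$ takes a positive and then a negative value. So $q'$ alternates in sign at $2n+2$ points. If a Lipschitz function vanishes at $a$ and $b$ and alternates at $r$ points between them, its derivative alternates at $r+1$ points. Applying this to $q',\dots,q^{(s-2)}$, we find that $q^{(s-1)}$ alternates at $2n+s$ points. But $q^{(s-1)}$ is constant on each of the $b-a$ unit intervals. Therefore $b-a\ge2n+s\ge b-a-2+s$, which contradicts $s\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(i) for $s\ge3$]
Take $p$ from Lemma \ref{lem:spline} and write $p^{(s)}=\sum_jc_j\delta_j$. For each knot $j$, choose a positive multiple $q_j$ of $B$ or of $B(\cdot+1)$ such that $q_j^{(s)}(\{0\})=-\kappa c_j$. The pair
\[
m_1=p\otimes\delta_0,\qquad m_2=\sum_j\delta_j\otimes q_j
\]
represents a non-zero, finitely supported signed measure $f$ on $\mathbb Z^2$. The atoms on the axis $\{x_2=0\}$ cancel. After scaling, $f=\mu-\nu$ for probability measures with disjoint supports.

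Suppose that $Z_s^{(k)}(\mu,\nu)=Z_s(f)$. The infimum is attained, because the terms can be grouped by support and each group lies in a finite-dimensional normed space. So $f=\sum_if_i$, where each $f_i$ is supported on at most $k$ points of $\spt f$, and
\[
\sum_iZ_s(f_i)=Z_s(f)=\pair{f,u_0}=\sum_i\pair{f_i,u_0}.
\]
Hence $Z_s(f_i)=\pair{f_i,u_0}$ for every $i$. By Lemma \ref{lem:cal}, each $f_i$ is represented by a pair $(m_1^i,m_2^i)$ supported in a fixed rectangle $R$. Consider
\[
\phi(x)=\frac1{s!}\big(\sin^2(\pi x_1)\,x_2^s+\kappa\,C\,x_1^sx_2^2\big).
\]
As $s\ge3$, we have $\partial_2^s\phi=\sin^2(\pi x_1)$. Also $\partial_1^s\phi=0$ on the axis, and $\kappa\,\partial_1^s\phi\ge x_2^2$ on $R$ if $C$ is large. The pair $(m_1,m_2)$ shows that $\pair{f,\phi}=0$. Therefore
\[
m_1^i=p_i\otimes\delta_0,\qquad m_2^i=\sum_{j\in\mathbb Z}\delta_j\otimes q_{ij},
\]
with compactly supported positive measures $p_i$ and $q_{ij}$ on $\R$. Testing with functions of $x_1$ alone gives $\sum_ip_i=p$.

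Now test $f_i$ with $g(x_1)\eta(x_2)$, where $\eta\in C_c^\infty(-1,1)$ equals $1$ near $0$. Since $f_i$ vanishes on $\{|x_2|<1\}$, we get
\[
\kappa\int g^{(s)}\,dp_i=-\sum_jg(j)\int\eta^{(s)}\,dq_{ij}\qquad\forall\,g\in C^\infty(\R).
\]
So $p_i$ is a spline, and $j$ is a knot only if $\int\eta^{(s)}dq_{ij}\ne0$.

If the line $\{x_1=j\}$ misses $\spt f_i$, then $q_{ij}^{(s)}=0$ away from the origin. Having compact support, $q_{ij}$ is then concentrated at $0$, and $j$ is not a knot. Thus every $p_i$ has at most $k$ knots, which contradicts Lemma \ref{lem:spline}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The edge term cannot be dropped}

\begin{example}
Let $\Omega=(1,4)\times(1,2)$, clamped at one corner: $\Sigma_0=\Sigma_1=\{(1,1)\}$. Write $t=x_1/x_2$, and take $H$ with $H''(t)=1/(1+t^2)$. After adding an affine function, $u=\frac12|x|^2-2x_2H(t)$ agrees near $\Ob$ with an element of $V$. Its Hessian is
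\[
\nabla^2u=\mathrm{Id}-\frac2{x_2}\,n\otimes n,\qquad n=\frac{(1,-t)}{\sqrt{1+t^2}} .
\]
It has the eigenvalue $1$ in the direction $(t,1)$. The other eigenvalue lies in $[-1,0]$, and it equals $-1$ only on the bottom edge.

Let $b_t$ be the uncut beam from $(t,1)$ to $(2t,2)$, and set
\[
\sigma^*=\int_1^2\Big(\sigma^{b_t}+\frac{2-t}{2t(1+t^2)}\big[t^2\,(t,1)^{\otimes2}-(1,-t)^{\otimes2}\big]\,\delta_{(t,1)}\Big)\,dt .
\]
By \eqref{eq:taylor}, with $k(t)=(2-t)(t^2-1)/(2t)$,
\begin{multline*}
\pair{\sigma^*,\nabla^2v}=\int_1^2\Big(v(2t,2)+\big[-v-t\,\partial_1v+k(t)\,\partial_1^2v\big](t,1)\Big)\,dt\\
+\int_1^2\big[(2-t)\,\partial_1\partial_2v-\partial_2v\big](t,1)\,dt .
\end{multline*}
The second integral equals $-\partial_2v(1,1)$, which vanishes for $v\in V$. Since $k(1)=k(2)=0$, integration by parts turns the first into $\int v\,d(\mu-\nu)$ for finite positive measures $\mu,\nu$. As $\pair{\sigma^*,\nabla^2u}=\|\sigma^*\|$, the measure $\sigma^*$ solves \eqref{eq:B} for this load.

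Let $\sigma=\sigma_+-\sigma_-$ be the spectral decomposition of any solution. The sum $\|\sigma_+\|+\|\sigma_-\|$ is the optimal value, and the difference is found by testing with $\frac12|x-(1,1)|^2$. Hence $\|\sigma_-\|=\|\sigma_-^*\|>0$. The equality $\pair{\sigma,\nabla^2u}=\|\sigma\|$ forces $\sigma_-$ to lie on the bottom edge and to be a multiple of $n\otimes n$. This direction is transversal to the edge, whereas straight beams charge the edge only in the tangential direction. Thus $\sigma_S\ne0$ for every solution of \eqref{eq:MOT}.
\end{example}

\subsection{The load must be a measure}

\begin{example}
Let $\Omega\subset\R^2$ and $\Sigma_0=\emptyset$. We construct a load $f=f_0+\partial_2F$, with $f_0,F\in C_c(\Omega)$ and $F$ H\"older continuous of every exponent below one, for which the Beckmann problem has no solution made of beams and an edge term. If $F$ were Lipschitz, $f$ would be a measure.

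Let $\theta\ge0$ be smooth and $1$-periodic, with mean $1$, and vanishing on an open interval. Take $m_0\in C_c^\infty(\Omega)$ with $m_0\ge0$ and $\int m_0=2$, and define
\[
m_j(x)=m_{j-1}(x)\,\theta(jx_1+N_jx_2).
\]
Both $m_j-m_{j-1}$ and $\partial_1^2(m_j-m_{j-1})$ are finite sums of terms $a(x)\,\Theta'(jx_1+N_jx_2)$. Here $a$ is smooth and supported in $\spt m_0$, the function $\Theta$ is smooth and periodic, and neither depends on $N_j$. Each term equals
\[
\partial_2\big(N_j^{-1}a\,\Theta\big)-N_j^{-1}(\partial_2a)\,\Theta .
\]
Choose $N_j$ so large that the $C^{0,1-1/j}$ norms of the functions $N_j^{-1}a\Theta$, together with the uniform and $L^1$ norms of the functions $N_j^{-1}(\partial_2a)\Theta$, add up to at most $2^{-j}$. Then $m_j$ converges in the sense of distributions to a positive measure $m$ of mass at least $1$, and $f=\partial_1^2m$ has the announced form. Since $\spt m\subset\spt m_j$ for all $j$, the support of $m$ contains no horizontal segment.

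Let $\mathbf e_1=(1,0)$. Testing with $x_1^2/2$ shows that $m\,\mathbf e_1\otimes\mathbf e_1$ solves the Beckmann problem for $f$, and that every solution has the form $m'\,\mathbf e_1\otimes\mathbf e_1$ with $m'\ge0$. Then $\partial_1^2(m'-m)=0$, so $m'=m$. In an optimal superposition there is no cancellation, so almost every beam would be horizontal and contained in $\spt m$. No such beam exists.
\end{example}

\end{document}
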